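\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}

\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{prp}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{theorem}[definition]{Theorem}

\newcommand{\wt}{\operatorname{wt}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title[Symmetric elements over an arbitrary ring]{Symmetric elements of a free Novikov algebra over an arbitrary commutative ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In characteristic zero, Dzhumadil'daev and Ismailov found a basis for the elements of a free Novikov algebra that are generated by the symmetrized product, and identified them with null Lagrangians. Both results fail when $2$ is not invertible. We determine the symmetric elements over every commutative ring. First, we prove that every invariant differential polynomial of weight at least two is a sum of products of Lie elements. From this we obtain a basis and the elementary divisors of the lattice of symmetric elements over the integers, and the dimensions of all homogeneous components over every field. Next, we show that an element without linear terms is symmetric if and only if it is a total derivative and satisfies explicit congruences modulo powers of two. Finally, we describe the action of the symmetric group. In characteristic two, the dimension of the multilinear component of degree $n\ge2$ is the number of permutations of $n$ letters with $n-2$ inversions.
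\end{abstract}

\maketitle

\section{Introduction}

Throughout, $K$ is a commutative associative ring with unit. A $K$-algebra is a {\it (right) Novikov algebra} when its product obeys
\[
(a\cdot b)\cdot c-a\cdot(b\cdot c)=(a\cdot c)\cdot b-a\cdot(c\cdot b),\qquad
a\cdot(b\cdot c)=b\cdot(a\cdot c).
\]
These algebras go back to Gel'fand and Dorfman \cite{GD} and to Balinskii and Novikov \cite{BN}. A commutative associative algebra with a derivation $a\mapsto a'$ gives an example, with $a\cdot b=a'b$. Dzhumadil'daev and L\"ofwall \cite{DL} realized the free Novikov algebra $Nov\langle X\rangle$ in this way inside the algebra of differential polynomials.

In this realization the commutator (up to sign) and the anticommutator are
\[
[a,b]=ab'-a'b,\qquad a\circ b=(ab)'.
\]
The set $X$ generates a subalgebra $L\langle X\rangle$ under the first operation and a subalgebra $S\langle X\rangle$ under the second. Their elements are called {\it Lie} and {\it symmetric}, respectively.

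Lie elements are well understood over a field of characteristic zero. Molev \cite{Molev} identified their multilinear component of degree $n$, as an $S_n$-module, with the harmonic polynomials of degree $n-1$. Mashurov and Sartayev \cite{MS} found a criterion for Lie elements, and together with Dotsenko \cite{DMS} they proved that these are exactly the invariant operations on vector fields on the line. In \cite{DPWZ}, Dotsenko, Petukhov, Wang and Zhang found all relations among products of Lie elements and refined Molev's character formulas.

The identities of the product $\circ$ were studied by Dzhumadil'daev \cite{Dz}. In \cite[Theorems 3.2 and 4.6]{DI}, Dzhumadil'daev and Ismailov described $S\langle X\rangle$ over a field of characteristic zero. A basis consists of $X$ and the derivatives $u'$ of those differential monomials $u$ that have two more factors than derivations. The symmetric elements of degree greater than one are the null Lagrangians, that is, the elements killed by all Euler operators.

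Both statements are false whenever $2$ is not invertible. Indeed, $(x\circ x)\circ x=2(x^2x')'$, so $(x^2x')'$ is then not symmetric. In characteristic two the operations $[\,,\,]$ and $\circ$ coincide, and the problem becomes that of describing Lie elements. The results on Lie elements cited above do not cover this case.

In this paper, we determine $S\langle X\rangle$ with no assumption on $K$. The answer uses an auxiliary differential variable $\Gamma$, which plays the role of a connection. Let $\Phi(f)$ be the result of replacing all derivatives in $f$ by covariant derivatives. We prove that {\it an element $f\in Nov\langle X\rangle$ without linear terms is symmetric if and only if it is a total derivative and, for every $r$, the part of $\Phi(f)$ of degree $r$ in $\Gamma$ is divisible by $2^r$} (Theorem~\ref{criterion}).

This criterion rests on a basis theorem (Theorem~\ref{basis}). If $2$ is invertible, it shows that the basis of \cite{DI} remains valid. Over $\Z$, it gives all elementary divisors of the symmetric elements inside the total derivatives; in degree $n$ the largest one is $2^{n-2}$. In characteristic two, it gives the dimension of every homogeneous component. For example, the multilinear components of degrees $2,\ldots,7$ have dimensions
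\[
1,\ 2,\ 5,\ 15,\ 49,\ 169\qquad\text{instead of}\qquad 1,\ 3,\ 10,\ 35,\ 126,\ 462.
\]
Our basis is given by an explicit recursion when at most one variable is repeated, in particular in the multilinear case. In the other multidegrees its construction involves a row reduction over $\Z$, for which we have no closed formula. The criterion, the elementary divisors and the dimensions are explicit in all multidegrees.

The main step is Theorem~\ref{invariants}: over any ring, the polynomials of weight at least two that are fixed by $\Phi$ are sums of products of Lie elements. The same proof extends the theorem of \cite{DMS} to all rings containing $1/2$. The proof identifies two variables and studies the kernel modulo the substitution of a bracket. A related reduction is used in characteristic zero in \cite[Section 5]{DPWZ}.

Section~2 introduces the map $\Phi$, and Section~3 describes its invariants. The basis theorem and its numerical consequences occupy Section~4. The criterion is proved in Section~5, where it is also compared with the null Lagrangian condition. Section~6 treats the action of $S_n$.

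\section{Differential polynomials and covariant derivatives}

Let $R=K\{X\}$ be the polynomial algebra in the variables $x^{(i)}$, where $x\in X$ and $i\ge0$, with the derivation $D(x^{(i)})=x^{(i+1)}$. We write $f'=D(f)$, and juxtaposition always means the commutative product. Define the {\it weight} by $\wt(x^{(i)})=1-i$, and let $R_w$ be the span of the monomials of weight $w$. Following \cite{DL}, we identify $Nov\langle X\rangle$ with $R_1$. The algebra $R$ is also graded by the degrees in the variables of $X$. The component of multidegree $\lambda$ of a graded submodule $V$ is denoted by $V(\lambda)$.

Put $S=S\langle X\rangle$ and $L=L\langle X\rangle$. Let $L^w\subseteq R_w$ be the span of the products of $w$ elements of $L$, and let $P\subseteq R_2$ be the span of the products of two elements of $S$. By the definition of $\circ$,
\begin{equation}\label{SP}
S=KX\oplus D(P).
\end{equation}

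Adjoin a differential variable $\Gamma$ with $\wt(\Gamma^{(i)})=-1-i$. The formula
\[
\nabla f=f'+\wt(f)\,\Gamma f,
\]
for $f$ homogeneous in weight, defines a derivation of $R\{\Gamma\}$ that lowers the weight by one. Let $\Phi:R\to R\{\Gamma\}$ be the algebra homomorphism with $\Phi(x^{(i)})=\nabla^i x$. For instance,
\[
\Phi(x')=x'+\Gamma x,\qquad \Phi(x'')=x''+\Gamma x'+\Gamma'x.
\]
The map $\Phi$ preserves the weight and the multidegree in $X$, and $\Phi D=\nabla\Phi$.

For a partition $\mu=(\mu_1,\ldots,\mu_r)$, put $\ell(\mu)=r$, $|\mu|=\mu_1+\cdots+\mu_r$ and $\Gamma_\mu=\Gamma^{(\mu_1-1)}\cdots\Gamma^{(\mu_r-1)}$. Write
\[
\Phi(f)=\sum_\mu f_\mu\Gamma_\mu,\qquad f_\mu\in R.
\]
Then $f_\emptyset=f$, and $f_\mu\in R_{w+|\mu|}$ for $f\in R_w$. The {\it level} of $f$ is the least $m\ge0$ such that $f_\mu=0$ for all $|\mu|>m$. We call $f$ {\it invariant} if $\Phi(f)=f$, that is, if its level is zero. The invariants of weight $w$ form a submodule $I_w$.

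\begin{lemma}\label{basic}
{\bf a.} We have $L^w\subseteq I_w$.

{\bf b.} A differential endomorphism $\tau$ of $R$ with $\tau(X)\subseteq L$, extended by $\tau(\Gamma)=\Gamma$, commutes with $\Phi$.

{\bf c.} If $f$ has level at most $m$ and $|\mu|=m$, then $f_\mu$ is invariant.
\end{lemma}

\begin{proof}
For $a,b$ of weight one, $a\nabla b-b\nabla a=[a,b]$. Hence $I_1$ is a Lie algebra containing $X$, which gives (a). In (b), the map $\tau$ preserves weights and so commutes with $\nabla$. Therefore $\Phi\tau(x^{(i)})=\nabla^i\tau(x)=\tau\Phi(x^{(i)})$.

For (c), take a second variable $\Delta$ of weight $-1$ and put $\nabla_\Delta g=g'+\wt(g)\Delta g$. Define an algebra homomorphism $\Psi:R\{\Gamma\}\to R\{\Gamma,\Delta\}$ by $\Psi(z^{(i)})=\nabla_\Delta^iz$ for $z\in X\cup\{\Gamma\}$. Then $\Psi(\nabla g)=\Psi(g)'+\wt(g)(\Gamma+\Delta)\Psi(g)$. Thus $\Psi\Phi(f)$ is obtained from $\Phi(f)$ by substituting $\Gamma+\Delta$ for $\Gamma$:
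\[
\sum_\rho\Psi(f_\rho)\Psi(\Gamma_\rho)=\sum_\rho f_\rho\,(\Gamma+\Delta)_\rho.
\]
Both $\Psi(\Gamma_\rho)$ and $(\Gamma+\Delta)_\rho$ equal $\Gamma_\rho$ plus a $K\{\Delta\}$-linear combination of the $\Gamma_\kappa$ with $|\kappa|<|\rho|$. Comparing the coefficients of $\Gamma_\mu$, we get $\Psi(f_\mu)=f_\mu$, as required.
\end{proof}

We next construct elements with a prescribed coefficient $f_\mu$. For elements $a_j$ of weight one, define elements of weight zero by
\[
\theta(a_1)=a_1',\qquad \theta(a_1,\ldots,a_m)=a_1\,\theta(a_2,\ldots,a_m)'.
\]
Given $\mu$ and $N\ge|\mu|$, cut the sequence $a_1,\ldots,a_{|\mu|}$ into consecutive blocks $A_1,\ldots,A_r$ of lengths $\mu_1,\ldots,\mu_r$, and put
\[
h_\mu(a_1,\ldots,a_N)=\theta(A_1)\cdots\theta(A_r)\,a_{|\mu|+1}\cdots a_N\in R_{N-|\mu|}.
\]
In a formula involving $\Gamma_\mu$, {\it lower terms} are $R$-multiples of the $\Gamma_\rho$ with $|\rho|<|\mu|$.

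\begin{lemma}\label{lift}
If $a_1,\ldots,a_N\in L$, then
\[
\Phi(h_\mu(a_1,\ldots,a_N))=a_1\cdots a_N\,\Gamma_\mu+\text{lower terms}.
\]
\end{lemma}

\begin{proof}
We have $\Phi(a_m')=a_m'+a_m\Gamma$, and $\nabla=D$ in weight zero. By induction, $\Phi(\theta(a_1,\ldots,a_m))$ equals $a_1\cdots a_m\Gamma^{(m-1)}$ plus lower terms. Now multiply over the blocks.
\end{proof}

For $z\in X\cup\{\Gamma\}$, put $\partial_{z,i}=\partial/\partial z^{(i)}$ and $\partial_{z,-1}=0$. The {\it Euler operator} of $z$ is $E_z=\sum_{i\ge0}(-D)^i\partial_{z,i}$; see \cite{Olver}. Let $C$ be the set of sums $\sum c_uu^2$, where $u$ runs over the monomials of weight one in $R\{\Gamma\}$ and $2c_u=0$.

\begin{lemma}\label{constants}
On $R\{\Gamma\}$ we have $E_zD=0$. The kernel of $D$ is zero in weight one and equals $C$ in weight two.
\end{lemma}

\begin{proof}
The relation $\partial_{z,i}D=D\partial_{z,i}+\partial_{z,i-1}$ gives $E_zD=0$. If $g'=0$, it also gives $\partial_{z,i}g=0$ for all $i$, by descending induction. So the coefficient of a monomial in $g$ is annihilated by every exponent of that monomial, and hence by its weight. In weight one the coefficient is zero. In weight two it is annihilated by $2$, and it is zero if some exponent is odd. Conversely, $D(C)=0$.
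\end{proof}

\section{A description of invariant polynomials}

In this section, we prove that $I_w=L^w$ for $w\ge2$. Fix two variables $x,y$, and consider the differential substitutions
\[
\pi:y\mapsto x,\qquad \sigma:y\mapsto[x,y],
\]
which fix all other variables. We begin with the kernel of $\pi$ on the module $M=\bigoplus_{i\ge0}K\{x\}y^{(i)}$. An element $\sum_{j\le i}c_jy^{(j)}$ of $M$ with $c_i\ne0$ has {\it order} $i$ and {\it leading coefficient} $c_i$.

For a sequence of positive integers $\nu=(\nu_1\le\cdots\le\nu_a)$, put $\bar\nu=(\nu_2,\ldots,\nu_a)$ and define
\[
v_\emptyset=1,\qquad v_\nu=[v_{\bar\nu},x^{(\nu_1-1)}]=v_{\bar\nu}\,x^{(\nu_1)}-v_{\bar\nu}'\,x^{(\nu_1-1)}.
\]
A pair $\alpha=(i,\nu)$ with $a\ge1$ and $i>\nu_1$ is called {\it admissible of length $a$}. For such a pair, set
\[
t_\alpha=y^{(i)}[v_{\bar\nu},x^{(\nu_1-1)}]-x^{(i)}[v_{\bar\nu},y^{(\nu_1-1)}],\qquad d_\alpha=i-1+|\nu|-a\ge1.
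\]
The element $t_\alpha$ lies in $M\cap\ker\pi$. It has degree $a$ in $x$, weight $-d_\alpha$, order $i$ and leading coefficient $v_\nu$. Only these properties are used in the next lemma.

\begin{lemma}\label{linear}
The map $\sigma$ is injective on $M$, and the elements $t_\alpha$ form a basis of a complement to $\sigma(M)$ in $M\cap\ker\pi$.
\end{lemma}

\begin{proof}
Order the monomials $x^{(j_1)}\cdots x^{(j_a)}$, $j_1\le\cdots\le j_a$, of a fixed degree and weight lexicographically by $(j_1,\ldots,j_a)$. Induction on $a$ shows that
\[
v_\nu=x^{(\nu_1)}\cdots x^{(\nu_a)}+\text{smaller monomials}.
\]
Let $J_i$ be the ideal $(x,x',\ldots,x^{(i-1)})$ of $K\{x\}$, with $J_0=0$. Its monomials are those with $j_1<i$, so they form an initial segment. Hence, for $i\ge1$, a basis of $J_i$ consists of the monomials $xu$ and the elements $v_\nu$ with $\nu_1<i$. These are exactly the leading coefficients of the elements
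\begin{equation}\label{family}
\sigma(uy^{(i-1)})=u[x,y]^{(i-1)}\qquad\text{and}\qquad t_{(i,\nu)},
\end{equation}
all of which have order $i$ and lie in $\ker\pi$.

If $\pi(\sum_{j\le i}c_jy^{(j)})=0$, then $c_ix^{(i)}\in J_i$, and so $c_i\in J_i$. By induction on the order, the elements \eqref{family} form a basis of $M\cap\ker\pi$.
\end{proof}

We now build invariants from the $t_\alpha$. Let $Z=X\setminus\{x,y\}$. The {\it inner weight} of a monomial is the total weight of its factors $x^{(j)}$ and $y^{(j)}$. Let $w\ge2$ and $N=w+d_\alpha$, and let $l_1,\ldots,l_N$ be Lie monomials in $Z$.

Using $f'=[1,f]$, write $y^{(i)}v_\nu$ as a product of two Lie monomials in the symbols $x,y,1$. The symbol $1$ occurs $i+(|\nu|-a)+1=d_\alpha+2$ times. Replace these occurrences, from left to right, by $l_1,\ldots,l_{d_\alpha+2}$, and multiply by the remaining $l_j$. This gives a product $p$ of $w$ Lie monomials. Let $p^*$ be obtained from $p$ by interchanging $y$ with the last occurrence of $x$, which is the one coming from $x^{(\nu_1-1)}$. Put
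\[
T_\alpha(l_1,\ldots,l_N)=p-p^*\in L^w\cap\ker\pi.
\]
Expand this by the Leibniz rule, treating the $l_j$ as variables. The terms in which no $l_j$ is differentiated are found by setting all $l_j=1$. Therefore
\begin{equation}\label{leading}
T_\alpha(l_1,\ldots,l_N)=t_\alpha\,l_1\cdots l_N+\text{terms of greater inner weight}.
\end{equation}

\begin{lemma}\label{kernel}
Assume that $I_N=L^N$ in degrees less than $n$, for all $N\ge2$. Let $w\ge2$, and let $f\in I_w$ be multihomogeneous of degree $n$ and linear in $y$, with $\pi(f)=0$. Then $f$ is a linear combination of elements $T_\alpha(l_1,\ldots,l_{w+d_\alpha})$ and elements $\sigma(p)$, where $p$ is a product of $w$ Lie monomials and is linear in $y$.
\end{lemma}

\begin{proof}
Since $K\{Z\}$ is a free $K$-module, Lemma~\ref{linear} gives a unique expression
\[
f=\sigma(g)+\sum_\alpha t_\alpha Q_\alpha,\qquad g\in M\otimes K\{Z\},\quad Q_\alpha\in K\{Z\}.
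\]
Here $g$ and the $Q_\alpha$ have degree less than $n$, and $Q_\alpha$ has weight $w+d_\alpha$.

Suppose that some $Q_\alpha$ is nonzero, and let $d$ be the largest corresponding $d_\alpha$. By Lemma~\ref{basic}(b), $\Phi(\sigma(g))$ lies in $\sigma(M)\otimes K\{Z,\Gamma\}$. Also, all terms of $\Phi(t_\alpha)-t_\alpha$ have inner weight greater than $-d_\alpha$. The component of inner weight $-d$ in the equation $\Phi(f)=f$ therefore gives
\[
\sum_{d_\alpha=d}t_\alpha\,(\Phi(Q_\alpha)-Q_\alpha)\in\sigma(M)\otimes K\{Z,\Gamma\}.
\]
By Lemma~\ref{linear}, each $Q_\alpha$ with $d_\alpha=d$ is invariant, so it belongs to $L^{w+d}$. Write it as a linear combination of products $l_1\cdots l_{w+d}$, and subtract from $f$ the same combination of the elements $T_\alpha(l_1,\ldots,l_{w+d})$. By \eqref{leading}, the new invariant involves only $t_\alpha$ with $d_\alpha<d$.

After finitely many steps we reach $f=\sigma(g)$. Then $\sigma(\Phi(g)-g)=0$. Since $\sigma$ is injective, $g$ is invariant, and hence $g\in L^w$.
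\end{proof}

\begin{theorem}\label{invariants}
Over every commutative ring $K$, we have $I_w=L^w$ for all $w\ge2$.
\end{theorem}

\begin{proof}
We may assume that $X$ is infinite. We use induction on the degree $n$, for all $w\ge2$ at once. There is nothing to prove for $n<2$.

\smallskip
\textbf{Step 1: one variable.}
Let $f(x,x',x'',\ldots)$ be an invariant of degree $n$. Under the specialization $x=1$, $x'=x''=\cdots=0$, the element $\Phi(x^{(i)})$ with $i\ge1$ becomes
\[
p_i=\Gamma^{(i-1)}+\text{a polynomial in }\Gamma,\ldots,\Gamma^{(i-2)}.
\]
The $p_i$ are free polynomial generators of $K\{\Gamma\}$. Invariance gives $f(1,p_1,p_2,\ldots)=f(1,0,0,\ldots)$, so $f\in Kx^n$. Thus the theorem holds in this multidegree.

\smallskip
\textbf{Step 2: identifying two variables.}
Let $\lambda$ be a multidegree of total degree $n$, with positive degree in $x$ and degree one in $y$. Let $\pi\lambda$ be the multidegree obtained by identifying $y$ with $x$. We claim that
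\begin{equation}\label{onto}
\pi:I_w(\lambda)\longrightarrow I_w(\pi\lambda)\quad\text{is surjective for all }w\ge1.
\end{equation}
Given $f\in I_w(\pi\lambda)$, choose $g\in R_w(\lambda)$ of the least possible level $m$ such that $\pi(g)=f$. Suppose that $m>0$, and let $|\mu|=m$. By Lemma~\ref{basic}, $g_\mu$ is an invariant of weight $w+m\ge2$, and $\pi(g_\mu)=f_\mu=0$. By Lemma~\ref{kernel}, $g_\mu$ is a linear combination of elements $p-p^*$ and $\sigma(p)$.

In this combination, replace each product $a_1\cdots a_{w+m}$ of Lie monomials by $h_\mu(a_1,\ldots,a_{w+m})$, and call the result $e^\mu$. The corresponding factors of $p$ and $p^*$ have equal images under $\pi$, and one factor of $\sigma(p)$ is killed by $\pi$. Hence $\pi(e^\mu)=0$. By Lemma~\ref{lift}, the element $g-\sum_{|\mu|=m}e^\mu$ is a preimage of $f$ of level less than $m$. This contradiction proves \eqref{onto}.

\smallskip
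\textbf{Step 3: changing the multidegree.}
If the theorem holds for $\lambda$, then it holds for $\pi\lambda$ by \eqref{onto}. Conversely, suppose that it holds for $\pi\lambda$, and let $f\in I_w(\lambda)$. Write $\pi(f)$ as a combination of products of Lie monomials, and replace one occurrence of $x$ by $y$ in each product. We get $g\in L^w(\lambda)$ with $\pi(f-g)=0$. By Lemma~\ref{kernel}, $f\in L^w$.

Now take any multidegree of total degree $n$ that involves $x$ and another variable $z$. Replace one occurrence of $z$ by a new variable $y$, and then identify $y$ with $x$. The first move is either a renaming or the inverse of an identification. So neither move affects the validity of the theorem. Repeating these moves, we reach the multidegree of $x^n$, which was settled in Step~1.
\end{proof}

The proof yields explicit bases. Define sets $\B_w(a,m)$ of elements of degree $a$ in $x$ and degree one in each of $y_1,\ldots,y_m$ as follows. Each element comes written as an integer combination of products of $w$ Lie monomials.

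Put $\B_w(a,0)=\{x^a\}$ if $a=w$, and $\B_w(a,0)=\emptyset$ otherwise. For $m\ge1$, put $\B_w(0,m)=\B_w(1,m-1)$, with $y_1$ in the role of $x$. For $a,m\ge1$, put $y=y_1$ and let $\B_w(a,m)$ consist of:
\begin{enumerate}
\item the elements of $\B_w(a+1,m-1)$ in $x,y_2,\ldots,y_m$, with the first $x$ of each product replaced by $y$;
\item the elements $\sigma(b)$ with $b\in\B_w(a-1,m)$;
\item the elements $T_\alpha(b)$, where $\alpha$ is admissible of length $a$ and $b\in\B_{w+d_\alpha}(0,m-1)$ is taken in $y_2,\ldots,y_m$. Here $T_\alpha$ is applied to the factors of each product in $b$.
\end{enumerate}
The recursion terminates, since each step lowers $(a+m,m)$ lexicographically.

\begin{corollary}\label{explicit}
For $w\ge2$ and every $K$, the set $\B_w(a,m)$ is a basis of the component of $I_w$ of multidegree $(a,1,\ldots,1)$.
\end{corollary}

\begin{proof}
We follow the recursion. The map $\pi$ sends the elements (1) to a basis of its image. The elements (2) and (3) span its kernel by the proof of Lemma~\ref{kernel}. They are independent by Lemma~\ref{linear} and \eqref{leading}.
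\end{proof}

\begin{example}\label{five}
In the variables $x,y,z,u$, the set $\B_2(1,3)$ consists of
\[
[z,[y,u]]\,x,\quad [[y,z],u]\,x,\quad u\,[y,[x,z]],\quad [z,u][x,y],\quad u\,[[x,y],z].
\]
\end{example}

The argument also applies in weight one if we may divide by $2$. In characteristic zero, the next statement is a form of the main theorem of \cite{DMS}; see also \cite{MS}. It is not used later.

\begin{prp}\label{lie}
If $2$ is invertible in $K$, then $I_1=L$.
\end{prp}

\begin{proof}
Let $W(a,b,c)=[a,b]c''+[b,c]a''+[c,a]b''$ be the Wronskian. Expansion gives
\begin{gather*}
[[a,b],[c,e]]+[[b,c],[a,e]]+[[c,a],[b,e]]=-2W(a,b,c)\,e,\\
(lm')e=[l,me]-m[l,e].
\end{gather*}
So the set of $m\in R_0$ with $mL\subseteq L$ contains $W(L,L,L)$ and is stable under $m\mapsto lm'$ for $l\in L$.

Replace $t_\alpha$ by $D^{i-\nu_1-1}W(v_{\bar\nu},x^{(\nu_1-1)},y^{(\nu_1-1)})$, which has all the properties listed before Lemma~\ref{linear}. Write the three arguments as Lie monomials in $x,y,1$, and write each outer $D$ as $1\cdot D$. The symbol $1$ now occurs $d_\alpha$ times. Replace its occurrences by $l_1,\ldots,l_{d_\alpha}$ and multiply by $l_{d_\alpha+1}$. The result $p$ lies in $L$. Let $p^*$ be obtained by interchanging $y$ with the $x$ in the second argument. Then $T_\alpha=\frac12(p-p^*)$ lies in $L\cap\ker\pi$ and satisfies \eqref{leading}.

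With these elements, the proofs of Lemma~\ref{kernel} and Theorem~\ref{invariants} apply to $w=1$, by induction on the degree. Indeed, the coefficients $Q_\alpha$ have weight $1+d_\alpha\ge2$ and are covered by Theorem~\ref{invariants}.
\end{proof}

\section{A basis for the module of symmetric elements}

Let $N\ge2$. Over $\Z$, the group $I_N(\lambda)$ is the kernel of a map between finitely generated free abelian groups, so it is a direct summand of $R_N(\lambda)$. Choose a basis of it for each $\lambda$, and let $\B_N$ be the union of these bases. When at most one variable is repeated, we take the basis of Corollary~\ref{explicit}. In general, one is obtained by row reduction from the finitely many products of $N$ Lie monomials of multidegree $\lambda$.

Over any $K$, the set $\B_N$ is part of a basis of $R_N$ and spans $L^N$. By Theorem~\ref{invariants}, it is a basis of $I_N$, and
\begin{equation}\label{pure}
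I_N\cap2^rR=2^rI_N\qquad(r\ge0).
\end{equation}
Fix an expression of each $b\in\B_N$ as an integer combination of products of $N$ Lie monomials, each product having the multidegree of $b$. Define $h_\mu(b)$ by applying $h_\mu$ to the factors of each product. Then $h_\emptyset(b)=b$, and Lemma~\ref{lift} gives
\begin{equation}\label{hb}
\Phi(h_\mu(b))=b\,\Gamma_\mu+\text{lower terms}.
\end{equation}

Put $(q)_m=(1-q)\cdots(1-q^m)$. For $\lambda=(\lambda_1,\ldots,\lambda_k)$ of total degree $n$, define numbers $\inv(\lambda,d)$ by
\[
\sum_d\inv(\lambda,d)\,q^d=\frac{(q)_n}{(q)_{\lambda_1}\cdots(q)_{\lambda_k}}.
\]
By MacMahon's theorem \cite[Section 1.7]{EC1}, $\inv(\lambda,d)$ counts the words of content $\lambda$ with $d$ inversions.

\begin{prp}\label{decomposition}
For $w\ge1$, the elements $h_\mu(b)$ with $\mu\ne\emptyset$ and $b\in\B_{w+|\mu|}$ form a basis of a complement to $I_w$ in $R_w$. If $K$ is a field and $\lambda$ has total degree $n$, then $\dim I_w(\lambda)=\inv(\lambda,n-w)$.
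\end{prp}

\begin{proof}
Let $F_m$ consist of the elements of $R_w$ of level at most $m$. By Lemma~\ref{basic}(c), the map $f\mapsto(f_\mu)_{|\mu|=m}$ induces an embedding
\begin{equation}\label{graded}
F_m/F_{m-1}\longrightarrow\bigoplus_{|\mu|=m}I_{w+m}\qquad(m\ge1).
\end{equation}
By \eqref{hb}, it sends the elements $h_\mu(b)$ with $|\mu|=m$ to a basis. So it is an isomorphism, and the first claim follows.

Counting monomials on one side and using this decomposition on the other, we obtain
\[
\prod_j\frac1{(q)_{\lambda_j}}\equiv\sum_{d<n}\dim R_{n-d}(\lambda)\,q^d\equiv\frac1{(q)_n}\sum_{d<n}\dim I_{n-d}(\lambda)\,q^d\pmod{q^n}.
\]
This proves the second claim.
\end{proof}

The next lemma connects Lie elements with symmetric elements. It uses the identity behind \cite[Lemma 3.1]{DI}:
\begin{equation}\label{DIidentity}
2a'bc=(ab)'c+(ac)'b-(bc)'a.
\end{equation}

\begin{lemma}\label{multipliers}
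If $l_1,\ldots,l_{|\mu|+2}\in L$, then $2^{\ell(\mu)}h_\mu(l_1,\ldots,l_{|\mu|+2})\in P$.
\end{lemma}

\begin{proof}
Consider the unital algebra $A=\{m\in R_0\mid mP\subseteq P\}$. Let $s\in S$ and $m\in A$. By \eqref{DIidentity}, $2s'\in A$. For $g\in P$ we have $g'\in S$, so $sg'\in P$. The equality $(sm')g=s(mg)'-m(sg')$ then shows that $sm'\in A$.

Let $V$ be the span of the products $ms$ with $m\in A$ and $s\in S$. The preceding inclusions imply that
\begin{equation}\label{V}
uv\in P,\qquad 2v'\in A,\qquad vm'\in A\qquad(u,v\in V,\ m\in A).
\end{equation}
For $m,k\in A$ and $s,t\in S$, we have
\[
[ms,kt]=mk\,(s\circ t)-mk\,(2s')\,t+m(sk')\,t-k(tm')\,s\in V.
\]
Hence $L\subseteq V$. By \eqref{V}, $2\theta(l_1,\ldots,l_j)\in A$ for any Lie elements $l_1,\ldots,l_j$. The element in the statement is a product of $\ell(\mu)$ such factors and two elements of $V$, so it lies in $P$.
\end{proof}

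Let $\Lambda$ be the differential subalgebra of $R\{\Gamma\}$ generated by $R$ and $2\Gamma$. Thus $\Phi(f)\in\Lambda$ means that $f_\mu\in2^{\ell(\mu)}R$ for every $\mu$.

\begin{theorem}\label{basis}
Over every commutative ring $K$,
\begin{equation}\label{P}
P=\bigoplus_\mu\ \bigoplus_{b\in\B_{|\mu|+2}}2^{\ell(\mu)}K\,h_\mu(b)=\{\,g\in R_2\mid\Phi(g)\in\Lambda\,\}.
\end{equation}
Consequently, $S\langle X\rangle$ is spanned by
\[
X\cup\{\,2^{\ell(\mu)}h_\mu(b)'\mid\mu\text{ a partition},\ b\in\B_{|\mu|+2}\,\}.
\]
If $2$ is not a zero divisor in $K$, this set is a basis. For every $K$, the elements $h_\mu(b)'$ are linearly independent in each multidegree that has an odd entry.
\end{theorem}

\begin{proof}
For $a,b\in R_1$ we have $\Phi(a\circ b)=(D+2\Gamma)(\Phi(a)\Phi(b))$. By induction,
\begin{equation}\label{necessary}
\Phi(S)\subseteq\Lambda,\qquad\Phi(P)\subseteq\Lambda.
\end{equation}
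By Proposition~\ref{decomposition}, the elements $h_\mu(b)$ with $b\in\B_{|\mu|+2}$ form a basis of $R_2$. So the sum in \eqref{P} is direct, and it is contained in $P$ by Lemma~\ref{multipliers}.

It remains to show that every $g\in R_2$ with $\Phi(g)\in\Lambda$ lies in this sum. We use induction on the level $m$ of $g$, the case $m=0$ being clear. For $|\mu|=m$, Lemma~\ref{basic}(c) and \eqref{pure} give $g_\mu=\sum_b2^{\ell(\mu)}c_{\mu,b}\,b$ with $c_{\mu,b}\in K$. By \eqref{hb}, subtracting $\sum_{\mu,b}2^{\ell(\mu)}c_{\mu,b}h_\mu(b)$ from $g$ lowers the level. By \eqref{necessary}, it preserves the condition $\Phi(g)\in\Lambda$. This proves \eqref{P}.

The other assertions follow from \eqref{SP} and Lemma~\ref{constants}.
\end{proof}

\begin{corollary}\label{integers}
{\bf a.} Let $X\ne\emptyset$. The set $X\cup\{u'\mid u\text{ a monomial of weight }2\}$ is a basis of $S\langle X\rangle$ if and only if $2$ is invertible in $K$.

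{\bf b.} Let $K=\Z$, and let $\lambda$ have total degree $n\ge2$. Then
\[
D(R_2(\lambda))/S(\lambda)\cong\bigoplus_{1\le|\mu|\le n-2}\bigl(\Z/2^{\ell(\mu)}\Z\bigr)^{\inv(\lambda,\,n-2-|\mu|)}.
\]
The exponent of this group is exactly $2^{n-2}$.
\end{corollary}

\begin{proof}
If $2$ is invertible, then $P=R_2$ and $D$ is injective on $R_2$. Otherwise, $(x^2x')'$ is not a multiple of $(x\circ x)\circ x=2(x^2x')'$. This proves (a). The isomorphism in (b) follows from \eqref{P} and the dimension formula of Proposition~\ref{decomposition}. The largest order comes from $\mu=(1^{n-2})$, for which $\inv(\lambda,0)=1$.
\end{proof}

\begin{corollary}\label{dimension}
Let $K$ be a field of characteristic two. Then
\[
S\langle X\rangle=L\langle X\rangle=KX\oplus D(I_2).
\]
If $\lambda$ has total degree $n\ge2$, then
\[
\dim S(\lambda)=\inv(\lambda,n-2)-\inv(\lambda/2,\,n/2-1),
\]
where the second term is omitted unless all entries of $\lambda$ are even. The multilinear component has the basis $\{b'\mid b\in\B_2(1,n-1)\}$, and its dimension is the number of permutations of $n$ letters with $n-2$ inversions.
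\end{corollary}

\begin{proof}
By \eqref{P}, $P=I_2$. The dimensions do not change under field extension, so we may take $K=\F_2$. By Lemma~\ref{constants}, the kernel of $D$ on $R_2$ consists of the squares $h^2$ with $h\in R_1$. Since $\Phi(h^2)-h^2=(\Phi(h)-h)^2$, such a square is invariant if and only if $h$ is. Thus the kernel of $D$ on $I_2(\lambda)$ is isomorphic to $I_1(\lambda/2)$ if all entries of $\lambda$ are even, and is zero otherwise. Now apply Proposition~\ref{decomposition} and Corollary~\ref{explicit}.
\end{proof}

\begin{example}
Let $K=\Z$ and $X=\{x\}$. Then $\B_N=\{x^N\}$, so $S\langle x\rangle$ has a basis formed by $x$ and the elements
\[
\Bigl(x^2\prod_j2\,(xD)^{\mu_j-1}(x')\Bigr)'.
\]
In degree four these are $(4x^2x'^2)'=(x\circ x)\circ(x\circ x)$ and
\[
(2x^3x'')'=((x\circ x)\circ x)\circ x-(x\circ x)\circ(x\circ x).
\]
In the multilinear component of degree four, $S$ has rank $10$, and the group of Corollary~\ref{integers} is $(\Z/2\Z)^4\oplus\Z/4\Z$. In characteristic two the dimension drops to $5$, and the derivatives of the elements of Example~\ref{five} form a basis.
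\end{example}

\section{A divisibility criterion for symmetric elements}

Theorem~\ref{basis} tests a primitive of $f$, which need not be unique. In this section, we show that the same congruences can be imposed on $f$ itself.

\begin{theorem}\label{criterion}
Let $K$ be any commutative ring, and let $f\in Nov\langle X\rangle$ have no linear terms. Then $f$ is symmetric if and only if both of the following hold:
\begin{enumerate}
\item $f$ is a total derivative, that is, $f\in D(R)$;
\item $f_\mu\in2^{\ell(\mu)}R$ for every partition $\mu$.
\end{enumerate}
\end{theorem}

\begin{proof}
The conditions are necessary by \eqref{SP} and \eqref{necessary}. Conversely, let $f=g'$ with $g\in R_2$, and assume that $\Phi(f)\in\Lambda$.

\smallskip
\textbf{Step 1: $\Phi(g)\in\Lambda+C$.}
Let $G_r$ be the part of $\Phi(g)$ of degree $r$ in $\Gamma$ and its derivatives. Since $\Phi(f)=(D+2\Gamma)\Phi(g)$, we have
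\begin{equation}\label{congruence}
G_r'+2\Gamma G_{r-1}\equiv0\pmod{2^r}\qquad(r\ge1).
\end{equation}
We show by induction that $G_r\in2^rR\{\Gamma\}+C$. This is trivial for $r=0$. If it holds for $r-1$, then $2G_{r-1}$ is divisible by $2^r$, and so is $G_r'$. Lemma~\ref{constants} over $K/2^rK$ gives
\[
G_r=2^rH+\sum_uc_uu^2,\qquad 2c_u\in2^rK,
\]
where the $u$ are distinct monomials of weight one. By \eqref{congruence} for $r+1$,
\[
G_{r+1}'+\sum_u2c_u\Gamma u^2\equiv0\pmod{2^{r+1}}.
\]
Apply $E_\Gamma$. It kills the first term, and $E_\Gamma(\Gamma u^2)\equiv u^2\pmod 2$. Since $4c_u\in2^{r+1}K$, we conclude that $2c_u=2^{r+1}a_u$ for some $a_u\in K$. Then $c_u-2^ra_u$ is annihilated by $2$, which completes the induction.

\smallskip
\textbf{Step 2: lowering the level.}
We prove that $g'\in S$ by induction on the level $m$ of $g$. If $m=0$, then $g\in I_2\subseteq P$. Let $m>0$. It suffices to find, for each $\mu$ with $|\mu|=m$, an element $e\in R_2$ such that
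\begin{equation}\label{goal}
e'\in S,\qquad\Phi(e)=g_\mu\Gamma_\mu+\text{lower terms}.
\end{equation}
Indeed, subtracting these elements from $g$ lowers the level and preserves the condition $\Phi(g')\in\Lambda$. Put $r=\ell(\mu)$, and recall that $g_\mu$ is invariant.

\smallskip
\emph{Case 1: $g_\mu\in2^rR$.} By \eqref{pure}, $g_\mu=\sum_b2^ra_bb$ with $b\in\B_{m+2}$. Then $e=\sum_b2^ra_bh_\mu(b)$ lies in $P$ and satisfies \eqref{goal}.

\smallskip
\emph{Case 2: $g_\mu\notin2^rR$.} By Step~1, $\Gamma_\mu=\Gamma_\kappa^2$ for a nonempty partition $\kappa$, and $g_\mu\equiv\sum c_uu^2\pmod{2^r}$. Here $2c_u=0$, and the $u$ are monomials of $R$ of weight $1+|\kappa|\ge2$. The classes of the $c_u$ generate an additive subgroup of $K/2^rK$, which is a vector space over $\F_2$. Choose $c_1,\ldots,c_s$ among the $c_u$ whose classes form a basis of it. Then
\[
g_\mu\equiv\sum_jc_jq_j^2\pmod{2^r},\qquad q_j\in\F_2\{X\},
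\]
where the products make sense because $2c_j=0$. The invariance of $g_\mu$ gives $\sum_jc_j(\Phi(q_j)-q_j)^2\equiv0\pmod{2^r}$. By the choice of the $c_j$, each $q_j$ is invariant over $\F_2$.

Thus $q_j$ is the reduction of a sum of elements $b\in\B_{1+|\kappa|}$. Let $H_j\in R_1$ be the sum of the corresponding elements $h_\kappa(b)$, and put $e_0=\sum_jc_jH_j^2$. Then $e_0'=0$, and by \eqref{hb},
\[
\Phi(e_0)=\Bigl(\sum_jc_jq_j^2\Bigr)\Gamma_\mu+\text{lower terms}.
\]
The difference $g_\mu-\sum_jc_jq_j^2$ is an invariant in $2^rR$. Apply the construction of Case~1 to it and add $e_0$. The result satisfies \eqref{goal}.
\end{proof}

Recall that $f$ is a {\it null Lagrangian} if $E_x(f)=0$ for all $x\in X$. Over a general ring, a null Lagrangian need not be a total derivative. In weight one, however, the only obstruction is a factor of two.

\begin{lemma}\label{null}
Let $f\in R_1$. If $f$ is a null Lagrangian, then $2f\in D(R)$. If $f$ is homogeneous of degree $k$ in $x$ and $E_x(f)=0$, then $kf\in D(R)$.
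\end{lemma}

\begin{proof}
For $i\ge-1$, put $A_{x,i}=\sum_{j\ge0}(-D)^j\partial_{x,i+j+1}f$. Then
\[
A_{x,-1}=E_x(f),\qquad\partial_{x,i}f=A_{x,i-1}+A_{x,i}'.
\]
All sums below run over $i\ge0$. The second claim follows from
\[
kf=\sum_ix^{(i)}\partial_{x,i}f=xE_x(f)+\Bigl(\sum_ix^{(i)}A_{x,i}\Bigr)'.
\]
Now let $f$ be a null Lagrangian, and put
\[
F=\sum_{x,i}x^{(i+1)}A_{x,i}\in R_1,\qquad g=\sum_{x,i}(1-i)x^{(i)}A_{x,i}\in R_2.
\]
We have $f'=\sum_{x,i}x^{(i+1)}\partial_{x,i}f=F'$, so $f=F$ by Lemma~\ref{constants}. Since $f$ has weight one, we also have $f=\sum_{x,i}(1-i)x^{(i)}\partial_{x,i}f=g'-F$. Hence $2f=g'$.
\end{proof}

\begin{corollary}\label{euler}
Let $f\in Nov\langle X\rangle$ have no linear terms.

{\bf a.} If $2$ is invertible in $K$, then $f$ is symmetric if and only if it is a null Lagrangian.

{\bf b.} If $2$ is not a zero divisor in $K$, then $f$ is symmetric if and only if it is a null Lagrangian and $\Phi(f)\in\Lambda$.

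{\bf c.} If $2=0$ in $K$, then $f$ is symmetric if and only if it is an invariant total derivative. If, in addition, $f$ is homogeneous of odd degree in some $x$, this is equivalent to $\Phi(f)=f$ and $E_x(f)=0$.
\end{corollary}

\begin{proof}
Parts (a) and (c), and necessity in (b), follow from Theorem~\ref{criterion} and Lemmas~\ref{constants} and~\ref{null}. For sufficiency in (b), write $2f=g'$ with $g\in R_2$, and define $G_r$ as above. Then $G_{r+1}'+2\Gamma G_r$ is divisible by $2^{r+2}$. By descending induction, $G_r$ is divisible by $2^{r+1}$. In particular, $g=G_0$ is divisible by $2$, so $f$ is a total derivative.
\end{proof}

\begin{example}
The parity assumption in (c) cannot be dropped. Let $K=\F_2$, let $x,a,b,c$ be distinct generators, and let $W=W(a,b,c)$ be their Wronskian. Row operations show that $W\in I_0$, so $f=x^2WW'$ lies in $I_1$.

Over $\Z$ we have $2(f+xx'W^2)=(x^2W^2)'$, so $f+xx'W^2$ is a null Lagrangian. Modulo $2$, all partial derivatives of $W^2$ vanish, and $xx'W^2$ is a null Lagrangian as well. Hence $f$ is an invariant null Lagrangian.

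Now take the group algebra over $\F_4$ of the additive group $\F_4=\{0,1,\omega,\omega^2\}$, with basis $e_s$ and derivation $e_s'=se_s$. Substitute $e_0,e_0,e_1,e_\omega$ for $x,a,b,c$. Then $W$ becomes a nonzero multiple of $e_{\omega^2}$, and $f$ becomes a nonzero multiple of $e_0$, which is not a derivative. Thus $f$ is not a total derivative, and it is not symmetric.
\end{example}

\section{$S_n$-module structures in arbitrary characteristic}

Let $K$ be a field, and let $Sym_n$ be the multilinear component of $S\langle x_1,\ldots,x_n\rangle$, where $n\ge2$. The group $S_n$ acts on it by permuting the variables. We write $S^\beta$ for the Specht module of a partition $\beta\vdash n$. The {\it major index} $\operatorname{maj}(T)$ of a standard Young tableau $T$ is the sum of all $j$ such that $j+1$ lies in a lower row than $j$.

\begin{theorem}\label{modules}
{\bf a.} If $\operatorname{char}K\ne2$, then $Sym_n$ is isomorphic to the module of homogeneous polynomials of degree $n-2$ in $t_1,\ldots,t_n$. In particular, the decomposition into Young permutation modules given in \cite[Theorem 6.1(a)]{DI} holds over $K$.

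{\bf b.} If $\operatorname{char}K=2$, then $Sym_n$ has the same composition factors, with multiplicities, as $\bigoplus_{\beta\vdash n}m_\beta S^\beta$. Here $m_\beta$ is the number of standard Young tableaux of shape $\beta$ with major index $n-2$.
\end{theorem}

\begin{proof}
The map $x_1^{(i_1)}\cdots x_n^{(i_n)}\mapsto t_1^{i_1}\cdots t_n^{i_n}$ identifies the multilinear component $R_{n-d}(1^n)$ with the polynomials of degree $d$. By Lemma~\ref{constants}, $Sym_n\cong P(1^n)$. If $\operatorname{char}K\ne2$, then $P=R_2$, which proves (a).

If $\operatorname{char}K=2$, then $P=I_2$. So $Sym_n$ is obtained by extension of scalars from the lattice $I_2(1^n)$ over $\Z$. Its composition factors depend only on the character of $I_2(1^n)$ over $\mathbb Q$, which we now compute.

The isomorphisms \eqref{graded} commute with $S_n$. Hence the computation in Proposition~\ref{decomposition} remains valid when dimensions are replaced by multiplicities of $S^\beta$. The graded multiplicity of $S^\beta$ in $\mathbb Q[t_1,\ldots,t_n]$ is $(q)_n^{-1}\sum_Tq^{\operatorname{maj}(T)}$, where $T$ runs over the standard tableaux of shape $\beta$; see \cite[Proposition 7.19.11 and Exercise 7.73]{EC2}. Therefore
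\[
\sum_{d<n}[\,I_{n-d}(1^n):S^\beta\,]\,q^d\equiv\sum_Tq^{\operatorname{maj}(T)}\pmod{q^n}.
\]
The coefficient of $q^{n-2}$ gives (b).
\end{proof}

\begin{example}
In characteristic two, $Sym_4$ has the composition factors of $S^{(3,1)}\oplus S^{(2,2)}$, and $Sym_5$ has those of $S^{(4,1)}\oplus S^{(3,2)}\oplus S^{(3,1,1)}$. The dimensions are $5$ and $15$, in agreement with Corollary~\ref{dimension}.
\end{example}

\end{document}
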